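\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks = true, citecolor = blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{MainCorollary}[MainTheorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\newtheorem*{setup}{Setup}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\AO}{AO}

\begin{document}
\title[Multiplicity-free tensor squares]{A structure theorem for finite groups with multiplicity-free tensor squares}
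\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is almost simply reducible if the tensor square of each of its irreducible complex representations is multiplicity-free. The class contains Wigner's simply reducible groups, Mackey's twisted version of them, and all groups with multiplicity-free tensor products. Kazarin and Chankov proved that its members are soluble. We classify them modulo the Frattini subgroup: the quotient is a direct product of affine orthogonal groups of anisotropic planes and one group built from sign changes, and every such product is almost simply reducible. It follows that the Fitting height is at most $3$, while the derived length is unbounded. We also determine which groups with trivial Frattini subgroup have multiplicity-free tensor products. No reality assumption is made.
\end{abstract}
\maketitle

\section{Introduction}

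A finite group $G$ has \emph{multiplicity-free products} if no irreducible character occurs twice in a product $\chi\psi$ with $\chi,\psi\in\Irr(G)$. Following \cite{KY,KC}, we call $G$ an \emph{ASR group} (almost simply reducible) if this is required only when $\chi=\psi$. Both conditions pass to quotients and to direct products. Our subject is the following problem.

\begin{problem}
Describe the finite groups with multiplicity-free products and, more generally, the ASR groups.
\end{problem}

The first condition goes back to Wigner \cite{Wig}. He called $G$ \emph{simply reducible} if it has multiplicity-free products and all its characters are real. Strunkov asked for a description of those groups in \cite[Problem~11.94]{Kou}. Mackey \cite{Mac58} replaced reality by invariance under an involutory anti-automorphism $\tau$, and the characterization of the resulting $\tau$-simply reducible groups is Problem~11.4 of \cite{CST}. For arbitrary groups, the question was taken up by Ganguly, Paul, Prasad, Raghavan and Velmurugan \cite{GPPRV}. They showed that nonabelian groups of odd order, nonabelian simple groups and most general linear groups do not have multiplicity-free products.

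The main general result on ASR groups is due to Kazarin and Chankov \cite{KC}, who completed work of Kazarin and Yanishevskii \cite{KY} by proving that these groups are soluble. Multiplicity-free squares are also the subject of the preprint \cite{Sq}, which is not used here. We determine what an ASR group looks like above its Frattini subgroup $\Phi(G)$.

Two families of groups appear. For a prime power $q$, let $O(q)$ be the group of the maps $x\mapsto ux$ and $x\mapsto ux^q$ of $\F_{q^2}$, where $u^{q+1}=1$. This is the orthogonal group of the norm form, and it is dihedral of order $2(q+1)$. Put $\AO(q):=\F_{q^2}\rtimes O(q)$. For instance, $\AO(2)\cong S_4$ and $\AO(3)\cong S_3\wr C_2$. Next, a group is \emph{of sign type} if it has the form $A\rtimes E$, where $E$ is an elementary abelian $2$-group acting faithfully on $A$, and $A$ is a direct product of $E$-invariant groups of prime order.

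\begin{MainTheorem}\label{thm.A}
Let $G$ be a finite group with $\Phi(G)=1$. Then $G$ is an ASR group if and only if
\[G\cong S\times \AO(q_1)\times\cdots\times\AO(q_k)\]
for some group $S$ of sign type and some prime powers $q_1,\ldots,q_k$, where $k\ge0$.
\end{MainTheorem}

Applying this to $G/\Phi(G)$ gives information about every ASR group. We write $F(G)$ for the Fitting subgroup.

\begin{MainCorollary}\label{cor.B}
Let $G$ be any ASR group.
\begin{enumerate}
\item $G/F(G)$ is a direct product of an elementary abelian $2$-group and dihedral groups $O(q_i)$. In particular, $G''$ is nilpotent and $G$ has Fitting height at most $3$.
\item Either $G$ has a quotient $\AO(q)$, or $G$ has an abelian normal $2$-complement.
\end{enumerate}
\end{MainCorollary}

The bound $3$ is attained by $S_4$. Part (2) applies in particular to supersoluble groups, which Chankov has studied in the simply reducible case.

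Multiplicity-free squares do not imply multiplicity-free products, and we can say exactly where the two conditions differ. Let $\Dih(A)$ be the extension of an abelian group $A$ by an involution inverting it.

\begin{MainTheorem}\label{thm.C}
For a finite group $G$ with $\Phi(G)=1$, the following are equivalent.
\begin{enumerate}
\item $G$ has multiplicity-free products.
\item $G$ is a direct product of an abelian group, groups $\Dih(A)$ with $|A|$ odd, and groups $\AO(q)$.
\item $G$ is a direct product of an abelian group and a simply reducible group.
\end{enumerate}
\end{MainTheorem}

A group as in (3) is $\tau$-simply reducible, with $\tau$ the identity on the first factor and inversion on the second. So these results solve the problem above, and Problem~11.4 of \cite{CST}, for groups with trivial Frattini subgroup.

Simply reducible groups are usually studied through the Wigner--Mackey criterion, which says that any two elements are simultaneously conjugate to their inverses. That criterion fails for ASR groups. We use instead that any two conjugate characters of an abelian normal subgroup can be swapped. The same swapping property drives Cherlin's classification of the primitive affine groups of relational complexity $2$ \cite[Corollary~1.4]{Che}, and Wiscons' treatment of regular nonabelian socles \cite[Lemma~3.3]{Wis}. Our groups are not assumed to have relational complexity $2$, so those classifications cannot be quoted. What replaces that hypothesis is the observation that vector stabilizers must be abelian. The primitive groups we obtain turn out to be exactly the affine groups on Cherlin's list.

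We do not determine which Frattini extensions of the groups in Theorem~\ref{thm.A} are ASR groups. In particular, we say nothing about $2$-groups. Example~\ref{exam.Quaternion} shows that such extensions can have arbitrarily large derived length.

\section{Preliminaries}

Groups are finite, except in Example~\ref{exam.Quaternion}, and characters are complex. Actions are on the right and are written exponentially. The stabilizer of $x$ in $H$ is $H_x$, and the orbit of $x$ is $x^H$. We use the Clifford theory of \cite[Chapters 6 and 8]{Isa} freely.

\subsection{Soluble groups}

The classification of finite simple groups enters only through the first of the following facts.

\begin{fact}[\cite{KC}]\label{fact.Soluble}
Every ASR group is soluble.
\end{fact}

\begin{fact}[{\cite[III.4]{Hup}}]\label{fact.Gaschutz}
Let $G$ be soluble. Then $C_G(F(G))\le F(G)$ and $F(G/\Phi(G))=F(G)/\Phi(G)$. If $\Phi(G)=1$, then $F(G)$ is a direct product of minimal normal subgroups of $G$, and it has a complement in $G$.
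\end{fact}

\begin{fact}[{P.~Hall, \cite[III.13.10]{Hup}}]\label{fact.Hall}
Let $r$ be a prime, and let $R$ be an $r$-group whose characteristic abelian subgroups are cyclic. Then $R$ is a central product of subgroups $Y$ and $T$ with the following properties. The group $Y$ is trivial or extraspecial, and has exponent dividing $r$ if $r$ is odd. The group $T$ is cyclic or, if $r=2$, dihedral, semidihedral or generalized quaternion of order at least $16$.
\end{fact}

\subsection{Characters of split extensions}

Let $G=V\rtimes H$ with $V$ abelian, and write $U:=\Irr(V)$ additively. For $\lambda\in U$ and $\alpha\in\Irr(H_\lambda)$, let $\chi_{\lambda,\alpha}$ be induced from the character $vh\mapsto\lambda(v)\alpha(h)$ of $VH_\lambda$. These are the irreducible characters of $G$, and $\chi_{\lambda,\alpha}$ determines $(\lambda,\alpha)$ up to $H$-conjugacy. For $\lambda'=\lambda^h$, put $\alpha_{\lambda'}:=\alpha^h\in\Irr(H_{\lambda'})$. This does not depend on the choice of $h$.

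\begin{fact}[{compare \cite{Mac53}}]\label{fact.Product}
The multiplicity of $\chi_{\nu,\gamma}$ in $\chi_{\lambda,\alpha}\chi_{\mu,\beta}$ equals the multiplicity of $\gamma$ in
\[\Psi_\nu:=\sum_{(\lambda',\mu')}\Ind_{H_{\lambda'}\cap H_{\mu'}}^{H_\nu}(\alpha_{\lambda'}\beta_{\mu'}).\]
The sum is over representatives of the $H_\nu$-orbits on
\[P_\nu:=\{(\lambda',\mu')\in\lambda^H\times\mu^H:\lambda'+\mu'=\nu\}.\]
\end{fact}

Indeed, decompose the two modules into eigenspaces for $V$. Then $\Psi_\nu$ is the character of $H_\nu$ on the $\nu$-eigenspace of their tensor product. We now use this to check the groups in the main theorems.

\begin{example}\label{exam.AO}
The group $\AO(q)$ is simply reducible.

The form $\operatorname{Tr}_{\F_{q^2}/\F_p}(xy^q)$, where $p$ is the characteristic, is nondegenerate and invariant under $H:=O(q)$. So we may identify $U$ with $\F_{q^2}$. The orbits are the level sets of the norm. We call the maps $x\mapsto ux^q$ \emph{reflections}. Every reflection fixes a nonzero vector, and the stabilizer of a nonzero vector is generated by one reflection.

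Suppose that $\lambda,\mu,\nu\ne0$ and $(\lambda',\mu')\in P_\nu$. The norm of $\lambda'\nu^q$ and its trace to $\F_q$ are determined by the norms of $\lambda$, $\mu$ and $\nu$. So $P_\nu$ has at most two elements, and if it has two, the reflection fixing $\nu$ exchanges them. Hence $\Psi_\nu$ is zero or is induced from a linear character to a group of order $2$, and it is multiplicity-free.

Suppose that exactly one of $\lambda,\mu,\nu$ is zero. By Frobenius reciprocity, the claim then reduces to the fact that irreducible characters of a dihedral group have multiplicity-free restrictions to the subgroup generated by a reflection. If exactly two are zero, then $P_\nu$ is empty. If all three are zero, we use that dihedral groups have multiplicity-free products. Finally, all characters are real, because $-1$ is central in $H$ and all the groups $H_\lambda$ have real characters.
\end{example}

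\begin{example}\label{exam.Sign}
Every group $A\rtimes E$ of sign type is an ASR group.

Write $A=\prod C_i$, where $E$ acts on $C_i$ through a character $\eta_i\colon E\to\{\pm1\}$. We take $\eta_i=1$ when $|C_i|=2$. Let $\lambda=\sum\lambda_i$ with $\lambda_i\in\Irr(C_i)$. If $\lambda^e+\lambda^f=\nu$, then $\nu_i=(\eta_i(e)+\eta_i(f))\lambda_i$. Thus $\nu$ determines $\eta_i(ef)$ whenever $\lambda_i\ne0$. If also $\lambda^{e'}+\lambda^{f'}=\nu$, it follows that $ee'$ takes $(\lambda^e,\lambda^f)$ to $(\lambda^{e'},\lambda^{f'})$. So, for a square, a nonempty $P_\nu$ is a single orbit. Then $\Psi_\nu$ is induced from a linear character to an abelian group, and it is multiplicity-free.
\end{example}

The next example is the familiar multiplicity one property for quaternion division algebras; see \cite{Pra}.

\begin{example}\label{exam.Quaternion}
Let $D$ be the quaternion division algebra over $\mathbb{Q}_p$, and let $\Gamma$ be the profinite group $D^\times/\mathbb{Q}_p^\times$. Given $x,y\in D^\times$, choose a nonzero pure quaternion orthogonal to their pure parts. It conjugates $x$ and $y$ to $\bar x$ and $\bar y$, which represent their inverses in $\Gamma$. By the Wigner--Mackey criterion (see \cite{Mac53,GPPRV}), every finite quotient of $\Gamma$ is simply reducible. Since $\Gamma$ is not soluble, these quotients have unbounded derived length.
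\end{example}

\section{Irreducible actions}

We first treat the primitive groups.

\begin{proposition}\label{prop.Irreducible}
Let $G=V\rtimes H$ be an ASR group, where $V$ is an elementary abelian $p$-group and $H\ne1$ acts faithfully and irreducibly on $V$. Then either $|V|=p$ and $H=\{\pm1\}$, or $V\cong\F_{q^2}$ and $H=O(q)$ for some power $q$ of $p$.
\end{proposition}

The following lemma contains nearly all the character theory that we need. It does not assume that the action is faithful or irreducible.

\begin{lemma}\label{lem.Swap}
Let $V\rtimes H$ be an ASR group with $V$ abelian, and let $\mathcal{O}$ be an orbit of $H$ on $\Irr(V)$.
\begin{enumerate}
\item If $\lambda,\mu,\lambda',\mu'\in\mathcal{O}$ and $\lambda+\mu=\lambda'+\mu'$, then some element of $H$ takes $(\lambda,\mu)$ to $(\lambda',\mu')$. In particular, any two points of $\mathcal{O}$ are swapped by an element of $H$.
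\item If $\lambda,\mu\in\mathcal{O}$, then every irreducible character of $H_\lambda$ remains irreducible on $H_\lambda\cap H_\mu$. Moreover, $(H_\lambda)'\le H_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\nu:=\lambda+\mu$. For the square of $\chi_{\lambda,1}$, the character $\Psi_\nu$ is the permutation character of $H_\nu$ on $P_\nu$. It contains the trivial character at most once, which gives (1).

For (2), let $s$ swap $\lambda$ and $\mu$, and put $L:=H_\lambda\cap H_\mu$. Then $s\in H_\nu$, the element $s$ normalizes $L$, and $s^2\in L$. Suppose that $\alpha\in\Irr(H_\lambda)$ restricts to $L$ as a sum $\beta+\gamma$ of two nonzero characters. For the square of $\chi_{\lambda,\alpha}$, we have
\[\Psi_\nu=\Ind_L^{H_\nu}\big((\beta+\gamma)(\beta^s+\gamma^s)\big).\]
The summands $\beta\gamma^s$ and $\gamma\beta^s$ are conjugate under $s$, so they induce the same character of $H_\nu$. Hence $\Psi_\nu$ is not multiplicity-free, which is a contradiction.

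Now count the orbits of $L$ acting on $H_\lambda$ by conjugation. Their number is the dimension of the centralizer of $L$ in $\mathbb{C}H_\lambda$, namely $\sum_\alpha\langle\alpha_L,\alpha_L\rangle=|\Irr(H_\lambda)|$. So every conjugacy class of $H_\lambda$ is a single $L$-orbit. It follows that $L$ is normal in $H_\lambda$ and that $H_\lambda/L$ is abelian.
\end{proof}

\begin{setup}
For the rest of this section, $G$, $V$ and $H$ are as in Proposition~\ref{prop.Irreducible}. The group $H$ is soluble by Fact~\ref{fact.Soluble}. We regard $U:=\Irr(V)$ as a faithful irreducible $\F_pH$-module and use Roman letters for its elements. Then $O_p(H)=1$, and a nontrivial normal subgroup of $H$ fixes no nonzero vector.
\end{setup}

\begin{lemma}\label{lem.Basic}
Let $x\in U$ be nonzero.
\begin{enumerate}
\item $H_x$ is abelian.
\item For every $h\in H$, some $a\in H_x$ takes $x^h$ to $x^{h^{-1}}$.
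\item If $c\in\F_p$ and $cx\in x^H$, then $c=\pm1$.
\item Let $p$ be odd. If $y\neq0$, then $x-y$, $x$ and $x+y$ do not lie in a single orbit. Moreover, $p$ does not divide $|H|$.
\item Let $p$ be odd, and let $x,y,y'$ be pairwise independent vectors in a plane. Then $H_x$ cannot contain both an element negating $y$ and an element negating $y'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem.Swap}(2), the group $(H_x)'$ fixes $x^H$ pointwise. This orbit spans $U$, so (1) holds. For (2), let $s$ swap $x$ and $x^h$, and take $a:=sh^{-1}$. For (3), an element swapping $x$ and $cx$ shows that $c^2=1$.

In (4), the pairs $(x,x)$ and $(x+y,x-y)$ have the same sum but are not conjugate, so the first claim follows from Lemma~\ref{lem.Swap}(1). If $h\in H$ has order $p$, then there is a vector $v$ such that $w:=v^h-v$ is nonzero and fixed by $h$. The orbit of $v$ contains $v-w$, $v$ and $v+w$, which we have just excluded.

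In (5), two such elements would induce reflections of the plane with the same fixed line and different negated lines. These do not commute, contrary to (1).
\end{proof}

We now show that $F(H)$ is close to being cyclic, starting with its abelian normal subgroups.

\begin{lemma}\label{lem.OddAbelian}
Let $r$ be an odd prime. Then $H$ has no noncyclic normal elementary abelian $r$-subgroup.
\end{lemma}
\begin{proof}
Suppose that $B$ is one. Then $U$ is the direct sum of the spaces $C_U(K)$, where $K$ ranges over the subgroups of index $r$ in $B$, and $H$ permutes these summands. An element of $B\setminus K$ fixes no nonzero vector of $C_U(K)$. Since $B$ is faithful and noncyclic, there are two nonzero summands $U_1=C_U(K_1)$ and $U_2=C_U(K_2)$.

Choose nonzero vectors $x_i\in U_i$ and elements $a\in K_2\setminus K_1$ and $b\in K_1\setminus K_2$. Put $x:=x_1+x_2$. Then $x+x^{ab}=x^a+x^b$, so Lemma~\ref{lem.Swap}(1) gives $s\in H$ with
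\[(x_1+x_2)^s=x_1^a+x_2\quad\text{and}\quad(x_1^a+x_2^b)^s=x_1+x_2^b.\]
In particular, $s$ preserves the set $\{U_1,U_2\}$. Note that $a\in H_{x_2}$, so every element fixing $x_2$ commutes with $a$.

Suppose that $s$ preserves both summands. Then $s$ fixes $x_2$, and therefore $x_1=x_1^{as}=x_1^{sa}=x_1^{a^2}$. This is impossible, as $r$ is odd. Hence $s$ exchanges the summands, and
\[x_1^s=x_2,\qquad x_2^s=x_1^a,\qquad x_1^{as}=x_2^b.\]
Repeating the argument with $b^{-1}$ in place of $b$, we obtain $s'$ with
\[x_1^{s'}=x_2,\qquad x_2^{s'}=x_1^a,\qquad x_1^{as'}=x_2^{b^{-1}}.\]
The element $ss'^{-1}$ fixes $x_1$ and $x_2$. It therefore commutes with $a$ and fixes $x_1^a$. This gives $x_2^b=x_2^{b^{-1}}$, which is again impossible.
\end{proof}

\begin{lemma}\label{lem.EvenAbelian}
If $H$ has a noncyclic normal elementary abelian $2$-subgroup, then $|U|=9$ and $H=O(3)$.
\end{lemma}
\begin{proof}
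Let $B$ be such a subgroup. Then $p$ is odd, and $U$ is the direct sum of its nonzero eigenspaces $U_\chi$ for $B$. There are at least two of them, $H$ permutes them transitively, and the trivial character does not occur.

\emph{Step 1: $p=3$.} Choose conjugate nonzero vectors $x\in U_\chi$ and $y\in U_\psi$ with $\chi\ne\psi$. Let $g$ swap them, and choose $e\in B$ with $\chi(e)\ne\psi(e)$. Then $j:=ge$ preserves the plane $\langle x,y\rangle$, and $j^2=-1$ on it.

If $p>3$, take $c\in\F_p\setminus\{0,\pm1\}$ and put $v:=x+cy$. By Lemma~\ref{lem.Basic}(2), some $a\in H_v$ negates $v^j$. Since $a$ permutes the eigenspaces, either it fixes $x$ and $y$, or $x^a=cy$. In the first case $a$ fixes $v^j$. The second case contradicts Lemma~\ref{lem.Basic}(3). So $p=3$, and $|H|$ is prime to $3$.

\emph{Step 2: reduction to $|B|=4$.} Put $\bar H:=H/C_H(B)$. Two transvections of $B$ generate either a $2$-group or $S_3$, and the latter cannot lie in $\bar H$. By the Baer--Suzuki theorem, all transvections in $\bar H$ lie in $O_2(\bar H)$.

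Let $0\ne x\in U_\chi$. The abelian group $H_x$ contains $\ker\chi$, so it centralizes this hyperplane of $B$. Hence $H_x$ maps into $O_2(\bar H)$. For $h\in H$, an element $s$ swapping $x$ and $x^h$ satisfies $s\in H_xh$ and $s^2\in H_x$. Thus every element of $\bar H/O_2(\bar H)$ squares to $1$, and $\bar H$ is a $2$-group.

It follows that $B$ contains $H$-invariant subgroups of orders $2$ and $4$, the first inside the second. The first is $\{\pm1\}$ by irreducibility. So we may assume that $B=\langle-1,e\rangle$. Write $U=U_1\oplus U_2$, where $e$ negates $U_1$ and fixes $U_2$. The elements outside $H_0:=C_H(B)$ exchange $U_1$ and $U_2$, and $H_0\neq H$.

\emph{Step 3: if $x,y\in U_1$ are nonzero and not conjugate, then some element of $H_x$ negates $y$.} Take $g\notin H_0$, and put
\[x_2:=y^{g^{-1}},\qquad y_2:=x^g,\qquad v:=x+x_2.\]
Since $x$ and $x_2$ are not conjugate, $H_v\le H_0$. Let $s$ swap $v$ and $v^g=y+y_2$. Then $s\in H_vg$, so $s\notin H_0$. Therefore $s$ swaps $x$ with $y_2$, and $x_2$ with $y$. For $j:=se$ we get $v^j=y_2-y$ and $v^{j^{-1}}=y-y_2$. By Lemma~\ref{lem.Basic}(2), some $a\in H_v$ negates $y_2-y$. As $a\in H_0$, it fixes $x$ and negates $y$.

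\emph{Step 4: $\dim U_1=1$.} Otherwise, choose independent vectors $x,y\in U_1$. By Lemma~\ref{lem.Basic}(4), after replacing $y$ by one of $x\pm y$ if necessary, we may assume that $x$ and $y$ are not conjugate. By Step 3, some element of $H_x$ negates $y$, so $x+y$ and $x-y$ are conjugate. By Lemma~\ref{lem.Basic}(4) again, $x$ and $x+y$ are not conjugate. So some element of $H_x$ negates $x+y$, contrary to Lemma~\ref{lem.Basic}(5).

Thus $U=\F_3^2$, and $H$ is the full monomial group of order $8$. This is the orthogonal group of the anisotropic form $\xi_1^2+\xi_2^2$.
\end{proof}

\begin{lemma}\label{lem.OddCore}
If $r$ is an odd prime, then $O_r(H)$ is cyclic.
\end{lemma}
\begin{proof}
Suppose not. By Lemma~\ref{lem.OddAbelian} and Fact~\ref{fact.Hall}, the group $Y:=\Omega_1(O_r(H))$ is extraspecial of exponent $r$, say of order $r^{2n+1}$. It is normal in $H$. Put $Z:=Z(Y)$, and let $M\le Y$ be elementary abelian of order $r^{n+1}$. Then $U$ is the direct sum of the spaces $C_U(K)$, where $K$ ranges over the $r^n$ complements to $Z$ in $M$. The group $Y/M$ permutes these complements regularly, so all the summands are nonzero.

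Let $x=x_1+x_2$, where $x_i\in C_U(K_i)$ is nonzero and $K_1\neq K_2$. Having odd order, $Y_x$ preserves both summands. Thus $Y_x=K_1\cap K_2$, which has order $r^{n-1}$. Consequently $C_Y(Y_x)$ has order $r^{n+2}$ and derived subgroup $Z$. So $N:=C_Y(Y_x)/Y_x$ is nonabelian of order $r^3$.

The abelian group $H_x$ acts on $N$. By Lemma~\ref{lem.Basic}(2), each element of $N$ is inverted by an element of $H_x$. Passing to an odd power, we may take the inverting element to be a $2$-element.

Consider the plane $N/Z(N)$. If a $2$-element of $H_x$ is not scalar on this plane, its eigenlines are $H_x$-invariant, and $H_x$ has at most two invariant lines. The plane has at least four lines. So there is a $g\in N\setminus Z(N)$ such that every $2$-element of $H_x$ negating $gZ(N)$ acts as $-1$ on the whole plane.

Let $1\ne z\in Z(N)$, and let $t,t'\in H_x$ be $2$-elements inverting $g$ and $gz$, respectively. They agree on $N/Z(N)=N/\Phi(N)$, so they agree on $N$ by coprime action. Hence $t$ inverts $z$. But an automorphism acting as $-1$ on $N/Z(N)$ centralizes $N'=Z(N)$. This is a contradiction.
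\end{proof}

\begin{lemma}\label{lem.EvenCore}
The group $O_2(H)$ is cyclic, or dihedral of order at least $8$.
\end{lemma}
\begin{proof}
We may assume that $p$ is odd. By Lemma~\ref{lem.EvenAbelian}, we may also assume that Fact~\ref{fact.Hall} applies to $O_2(H)$. The central involution of $O_2(H)$ is then $-1$.

Every group in Fact~\ref{fact.Hall} other than the cyclic and dihedral groups contains a quaternion group of order $8$ whose involution is the central one. Indeed, this holds for semidihedral groups, generalized quaternion groups, extraspecial groups other than $D_8$, and $D_8\circ C_4$. So suppose that $Q=\langle i,j\rangle\le H$ is quaternion of order $8$, with $i^2=-1$.

Quaternion algebras over $\F_p$ split, so $U$ has a $Q$-submodule of dimension $2$. Let $x$ be a nonzero vector in it. By Lemma~\ref{lem.Basic}(3), $x$ is not an eigenvector of any element of order $4$ in $Q$. Thus $x$, $x^i$ and $x^j$ are pairwise independent. By Lemma~\ref{lem.Basic}(2), each of $x^i$ and $x^j$ is negated by an element of $H_x$. This contradicts Lemma~\ref{lem.Basic}(5).
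\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Irreducible}]
By Lemmas~\ref{lem.OddCore} and~\ref{lem.EvenCore}, $F(H)$ has a characteristic cyclic subgroup $C$ of index at most $2$ that is self-centralizing in $F(H)$. The Fitting subgroup of $C_H(C)$ is then $C$, which is central in $C_H(C)$. So $C_H(C)=C$ by Fact~\ref{fact.Gaschutz}. If $|C|=2$, then $H=\{\pm1\}$ and $|V|=p$. Assume from now on that $|C|\ge3$.

Let $\theta$ be a faithful linear character of $C$. Then $\Ind_C^H\theta$ is irreducible, and its square is
\[\sum_{g\in H/C}\Ind_C^H(\theta\theta^g).\]
The terms for $g$ and $g^{-1}$ are equal. Since $H$ is an ASR group, every element of $H/C$ squares to $1$.

Every subgroup of $C$ is normal in $H$, so $C$ acts freely on $U\setminus\{0\}$. Let $W$ be an irreducible $C$-submodule, and let $0\ne x\in W$. Identify $W$ with a finite field, in such a way that $x$ is the identity element and $C$ acts by multiplication. Then $H_x$ acts faithfully on $W$ by field automorphisms. It is therefore cyclic, and it has order at most $2$ because it embeds in $H/C$. Applying Lemma~\ref{lem.Basic}(2) to a generator of $C$, we find $t\in H_x$ inverting $C$. Thus $H_x=\langle t\rangle$ and $W=\F_{q^2}$ for some $q$. The element $t$ acts on $W$ as $w\mapsto w^q$, and $|C|$ divides $q+1$.

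We claim that $H=C\langle t\rangle$. Suppose that $g\notin C\langle t\rangle$, and let $c\in C$. An element $s$ swapping $x$ and $x^{gc}$ equals $gc$ or $tgc$, and $s^2\in H_x\cap C=1$. So $C$ is the union of the sets
\[\{c\in C:(gc)^2=1\}\quad\text{and}\quad\{c\in C:(tgc)^2=1\}.\]
When nonempty, these are cosets of $C^-:=\{c:c^g=c^{-1}\}$ and $C^+:=\{c:c^g=c\}$, respectively. Both subgroups are proper, so both have index $2$. As $C$ is cyclic, $C^+=C^-$, and this subgroup has order at most $2$. Then $|C|\le4$ and $|H/C|\le|\Aut(C)|\le2$, contrary to the choice of $g$.

Hence $H=C\langle t\rangle$ preserves $W$, and $U=W$. By Lemma~\ref{lem.Basic}(2), every nonzero vector is fixed by an element of $H\setminus C$. Each of these $|C|$ elements fixes $q-1$ nonzero vectors. So $|C|\ge q+1$ and $H=O(q)$. Finally, $U$ is self-dual, as noted in Example~\ref{exam.AO}, so $V\cong U$.
\end{proof}

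\section{Completely reducible actions}

Proposition~\ref{prop.Irreducible} shows that an ASR group with trivial Frattini subgroup is a subdirect product of known groups. We now show that the factors $\AO(q)$ cannot be glued to anything.

\begin{proposition}\label{prop.Sum}
Let $X=W\rtimes H$ be an ASR group. Suppose that $W$ is a direct product of abelian minimal normal subgroups of $X$, and that $H$ acts faithfully on $W$. Then
\begin{equation}\label{eq.Form}
X=(A\rtimes E)\times(V_1\rtimes D_1)\times\cdots\times(V_k\rtimes D_k),
\end{equation}
where $A\rtimes E$ is of sign type, $V_i=\F_{q_i^2}$, $D_i=O(q_i)$, and $W=A\times V_1\times\cdots\times V_k$.
\end{proposition}

The induction rests on the following lemma.

\begin{lemma}\label{lem.Invariant}
Let $X$ and $W$ be as in \eqref{eq.Form}, and let $W\le N\trianglelefteq X$. If every irreducible character of $N$ is $X$-invariant, then $N=X$.
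\end{lemma}
\begin{proof}
Choose $\lambda\in\Irr(W)$ that is nontrivial on each $V_i$ and on each of the given prime order factors of $A$. Then $X_\lambda/W$ is generated by one reflection from each $D_i$. An irreducible character of $N$ lying over $\lambda$ is $X$-invariant, so $X=NX_\lambda$ by Clifford's theorem. Hence $X/N$ is an elementary abelian $2$-group.

Since $E$ is faithful on $A$, the group $\Hom(E,\{\pm1\})$ has a basis $\eta_1,\ldots,\eta_m$ such that $E$ acts through $\eta_j$ on some prime order factor $C_j$ of $A$. Thus $\Hom(X/W,\{\pm1\})$ is the direct product of the groups $\langle\eta_j\rangle$ and $\Hom(D_i,\{\pm1\})$. We call these groups its \emph{coordinates}. Let $\delta_i$ be the character of $D_i$ that is $-1$ on every reflection.

Put $\Lambda:=\Irr(X/N)$, and suppose that $\Lambda\ne1$. Choose $1\neq\varepsilon\in\Lambda$ whose support is a minimal set of coordinates. Let $\Lambda_0$ consist of the elements of $\Lambda$ whose support is contained in that of $\varepsilon$. By minimality, $\Lambda_0$ projects injectively to each coordinate in this support. So $|\Lambda_0|$ is $2$ or $4$. In the second case, fix a coordinate $\Hom(D_\ell,\{\pm1\})$ in the support. Replacing $\varepsilon$ by another element of $\Lambda_0$ if necessary, we arrange that its component $\varepsilon_\ell$ is neither $1$ nor $\delta_\ell$.

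Define $\chi=\chi_0\times\chi_1\times\cdots\times\chi_k\in\Irr(X)$ as follows. Let $\chi_0:=\chi_{\mu,1}$, where $\mu\in\Irr(A)$ is nontrivial exactly on those factors $C_j$ for which $\langle\eta_j\rangle$ is in the support of $\varepsilon$. For $i\ge1$:
\begin{itemize}
\item if $\varepsilon_i=1$, let $\chi_i$ be trivial;
\item if $\varepsilon_i=\delta_i$, let $\chi_i$ be an irreducible character of $D_i$ of degree $2$;
\item otherwise, let $\chi_i:=\chi_{\mu_i,1}$, where $\mu_i\ne0$ is fixed by a reflection in $\ker\varepsilon_i$.
\end{itemize}

A sign character $\eta$ satisfies $\chi_{\mu,1}\eta=\chi_{\mu,1}$ if and only if it is trivial on the stabilizer of $\mu$. It follows that $\chi\varepsilon=\chi$, and that every $\eta\in\Lambda$ with $\chi\eta=\chi$ lies in $\Lambda_0$. If $|\Lambda_0|=4$, such an $\eta$ also has $\eta_\ell\in\{1,\varepsilon_\ell\}$. In both cases,
\[\langle\chi_N,\chi_N\rangle=|\{\eta\in\Lambda:\chi\eta=\chi\}|=2.\]
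So $\chi_N$ is the sum of two distinct irreducible characters, and these are $X$-conjugate. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Sum}]
We use induction on the number of minimal normal factors of $W$. For each factor $V$, the group $V\rtimes(H/C_H(V))$ is a quotient of $X$. So either $H$ centralizes $V$, or Proposition~\ref{prop.Irreducible} applies to this quotient. If every factor has prime order, with $H$ acting on it by signs, then $X$ is of sign type.

Otherwise, write $W=V\times W_1$, where $V=\F_{q^2}$, the group $H/C_H(V)$ is $O(q)$, and $W_1$ is the product of the other factors. Put $L:=W_1\rtimes H$ and $K:=C_L(V)=W_1C_H(V)$. Then $X=V\rtimes L$.

Let $0\ne\lambda\in\Irr(V)$. The group $L_\lambda/K$ has order $2$, and the orbit of $\lambda$ spans $\Irr(V)$. So there is a $\mu\in\lambda^L$ with $L_\lambda\cap L_\mu=K$. By Lemma~\ref{lem.Swap}(2), every irreducible character of $L_\lambda$ remains irreducible on $K$. Hence every irreducible character of $K$ is $L_\lambda$-invariant. The reflections generate $O(q)$, so the groups $L_\lambda$ generate $L$. Thus every irreducible character of $K$ is $L$-invariant.

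The group $X_1:=W_1\rtimes(H/C_H(W_1))$ is a quotient of $L$, and it has the form \eqref{eq.Form} by induction. The image of $K$ in $X_1$ satisfies the hypotheses of Lemma~\ref{lem.Invariant}, so it is all of $X_1$. This means that $H=C_H(V)C_H(W_1)$. The two factors intersect trivially because $H$ is faithful on $W$. Therefore
\[X=(V\rtimes C_H(W_1))\times(W_1\rtimes C_H(V))\cong\AO(q)\times X_1.\qedhere\]
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
The listed groups are ASR groups by Examples~\ref{exam.AO} and~\ref{exam.Sign}. Conversely, let $G$ be an ASR group with $\Phi(G)=1$. By Facts~\ref{fact.Soluble} and~\ref{fact.Gaschutz}, Proposition~\ref{prop.Sum} applies with $W=F(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.B}]
Apply Proposition~\ref{prop.Sum} to $G/\Phi(G)$, with $W=F(G)/\Phi(G)$. This gives $G/F(G)\cong E\times D_1\times\cdots\times D_k$, which is (1).

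For (2), suppose that $G$ has no quotient $\AO(q)$. Then $G/F(G)$ is an elementary abelian $2$-group, so $G$ has a nilpotent normal $2$-complement. We must show that the Sylow subgroups of odd order are abelian. Let $G$ be a counterexample of least order, and let $R$ be a nonabelian Sylow $r$-subgroup with $r$ odd.

By minimality, $G$ has a unique minimal normal subgroup, and this subgroup is $R'$. So $F(G)=R$ and $G=R\rtimes E$, where $E$ is an elementary abelian $2$-group acting faithfully on $R$. Now $\Omega_1(Z(R))$ is a direct product of $E$-invariant subgroups of order $r$. Hence $Z(R)$ is cyclic and $|R'|=r$. Commutation makes $R/Z(R)$ a nondegenerate symplectic space over $\F_r$, say of dimension $2n$.

Let $\zeta$ be a faithful linear character of $Z(R)$. There is a unique $\theta\in\Irr(R)$ over $\zeta$. It has degree $r^n$ and vanishes outside $Z(R)$. The same holds for the character $\theta'$ over $\zeta^2$, so $\theta^2=r^n\theta'$. Both characters have inertia group $RE_0$, where $E_0:=C_E(Z(R))$, and both extend to this group by coprimality.

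The group $E_0$ acts faithfully and symplectically on $R/Z(R)$. Its common eigenspaces are nondegenerate, so there are at most $n$ of them, and $|E_0|\le2^n$.

Let $\hat\theta$ be an extension of $\theta$ to $RE_0$. The irreducible characters of $RE_0$ over $\theta'$ are its $|E_0|$ extensions, and $\hat\theta^2$ is a sum of $r^n$ of them. Since $r^n>2^n$, one of them is repeated. But $\Ind_{RE_0}^G\hat\theta$ is irreducible, and its square contains $\Ind_{RE_0}^G(\hat\theta^2)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.C}]
Let $A$ be abelian of odd order, and put $\rho_\lambda:=\Ind_A^{\Dih(A)}\lambda$ for $\lambda\in\Irr(A)$. These characters are real, and $\rho_\lambda\rho_\mu=\rho_{\lambda+\mu}+\rho_{\lambda-\mu}$. It follows that $\Dih(A)$ is simply reducible. Together with Example~\ref{exam.AO}, this shows that (2) implies (3). It is clear that (3) implies (1).

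Assume (1), and write $G$ as in Theorem~\ref{thm.A}, with $S=A\rtimes E$. Then $S$ has multiplicity-free products. Consider the distinct nontrivial characters through which $E$ acts on the prime order factors of $A$. They generate $\Hom(E,\{\pm1\})$. If they are independent, then $S$ is a direct product of an abelian group and generalized dihedral groups over groups of odd order, so (2) holds.

Otherwise, there is a relation $\eta_0=\eta_1\cdots\eta_m$ among them, with $m\ge2$ and $\eta_1,\ldots,\eta_m$ independent. Choose nonzero $\lambda_0,\ldots,\lambda_m\in\Irr(A)$ such that $E$ acts on $\lambda_i$ through $\eta_i$. Put
\[\lambda:=\lambda_1+\cdots+\lambda_m,\qquad\mu:=\lambda_0-\lambda_2,\qquad\nu:=\lambda+\mu.\]
Both $(\lambda,\mu)$ and $(\lambda-2\lambda_2,\mu+2\lambda_2)$ lie in $P_\nu$. The group $E_\nu$ lies in the kernel of each $\eta_i$ with $i\ne2$, and hence also in the kernel of $\eta_2$. So $E_\nu$ fixes $\lambda$, and the two pairs lie in different $E_\nu$-orbits. By Fact~\ref{fact.Product}, the character $\chi_{\nu,1}$ occurs at least twice in $\chi_{\lambda,1}\chi_{\mu,1}$. This contradicts (1).
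\end{proof}

\end{document}
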